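\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}
\newcommand{\eps}{\varepsilon}

\title{Robin eigenvalues in curvilinear polygons to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Laplacian with the Robin condition $\partial_\nu u=\alpha u$, $\alpha\to+\infty$, in a curvilinear polygon with smooth sides, with no restriction on the angles or on the curvature. We construct a Sturm--Liouville problem on the boundary, with energy-dependent transmission conditions at the corners, which reproduces all side-induced eigenvalues below $-\eps\alpha^2$, with their numbering, up to a uniform error $\cO(\alpha^{-\infty})$. Its principal part is explicit. If the sides are analytic, it follows that every individual eigenvalue has a complete asymptotic expansion in fractional powers of $\alpha$.
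\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem setting and previous results}

Let $\Omega\subset\RR^2$ be a bounded Lipschitz domain with outer unit normal $\nu$. For $\alpha>0$ let $R^\Omega_\alpha$ be the Laplacian with the boundary condition $\partial_\nu u=\alpha u$, that is, the self-adjoint operator with the form
\[
\int_\Omega|\nabla u|^2-\alpha\int_{\partial\Omega}u^2,\qquad u\in H^1(\Omega).
\]
We study its eigenvalues $E_1(R^\Omega_\alpha)\le E_2(R^\Omega_\alpha)\le\dots$ as $\alpha\to+\infty$. If the boundary is smooth, with curvature $H$, Pankrashkin and Popoff \cite{PP} proved that
\[
E_n(R^\Omega_\alpha)=-\alpha^2+E_n(-\Delta_{\partial\Omega}-\alpha H)+\cO(1)
\]
for fixed $n$. Helffer and Kachmar \cite{HK} obtained a complete expansion when $H$ has a unique, non-degenerate maximum.

In this paper $\Omega$ is a \emph{curvilinear polygon}. Its boundary is a Jordan curve made of $M$ arcs $\Gamma_j$, which are $C^\infty$ up to their endpoints. The side $\Gamma_j$ runs from the vertex $A_j$ to the vertex $A_{j+1}$, the indices being cyclic. It has length $\ell_j$ and curvature $H_j(\sigma)$, $\sigma\in[0,\ell_j]$, with $H_j\ge0$ for convex domains, and we put $H_*:=\max_j\max H_j$. The interior angle at $A_j$ is $2\theta_j\in(0,2\pi)\setminus\{\pi\}$.

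As shown by Levitin and Parnovski \cite{LP}, the bottom of the spectrum is then governed by the Laplacians $T_\theta$ in the sectors $\cS_\theta=\{|\arg(x_1+\rmi x_2)|<\theta\}$ with the condition $\partial_\nu u=u$. The essential spectrum of $T_\theta$ is $[-1,+\infty)$, see Khalile and Pankrashkin \cite{KP}. Its discrete spectrum consists of the simple eigenvalues $-1/\sin^2((2n-1)\theta)$ with $(2n-1)\theta<\frac\pi2$. This goes back to Ursell \cite{Ur} and to Komech, Merzon and Zhevandrov \cite{KMZ}; see \cite[Sec.~2.1]{P26}. Let $\cE_1\le\dots\le\cE_K<-1$ be the discrete eigenvalues of $\bigoplus_jT_{\theta_j}$. Khalile \cite{Kh} proved that
\begin{equation}\label{khalile}
E_n(R^\Omega_\alpha)=\cE_n\alpha^2+o(\alpha^2)\ \text{ for }n\le K,\qquad E_{K+1}(R^\Omega_\alpha)=-\alpha^2+o(\alpha^2).
\end{equation}
The first $K$ eigenvalues are called corner-induced, and the others side-induced.

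The side-induced eigenvalues were studied by Khalile, Ourmi\`eres-Bonafos and Pankrashkin \cite{KOP} under a non-resonance condition on the convex corners. For straight sides and fixed $n$ their main theorem states that
\begin{equation}\label{kop}
E_{K+n}(R^\Omega_\alpha)=-\alpha^2+E_n\Big(\bigoplus\nolimits_jD_j\Big)+\cO\Big(\frac{\log\alpha}{\sqrt\alpha}\Big),
\end{equation}
where $D_j$ is the Dirichlet Laplacian on $(0,\ell_j)$. They also treated sides of constant curvature, with the same remainder, and curvatures which do not reach $H_*$ at a vertex, with the remainder $\cO(1)$. Recently Pankrashkin \cite{P26} proved that the non-resonance condition fails exactly for $2\theta\in\{\frac\pi3,\frac\pi5,\frac\pi7,\dots\}$. We call these angles, and the corresponding vertices, \emph{resonant}.

Several questions are raised in \cite[Sec.~1.2 and~6]{KOP}: what happens at resonant vertices, what happens for general curvatures, and whether complete asymptotic expansions can be obtained. Moreover, the above results concern a fixed $n$, whereas the number of negative eigenvalues grows linearly with $\alpha$.

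\subsection{Main results}

We treat these questions together, by means of a one-dimensional problem which is accurate to all orders. We write
\[
h:=1/\alpha,\qquad E=\alpha^2(z-1),
\]
and use $z$ as the spectral parameter. For a function $f=(f_j)$ on the sides, its Cauchy data at $A_j$ are
\[
\xi_j(f):=\big(f_j(0),\,f_{j-1}(\ell_{j-1}),\,hf_j'(0),\,-hf_{j-1}'(\ell_{j-1})\big)\in\RR^4 .
\]
A self-adjoint vertex condition is given by a \emph{Lagrangian plane}, i.e.\ a two-dimensional subspace of $\RR^4$ on which the form
$\omega(\xi,\tilde\xi):=\xi_1\tilde\xi_3+\xi_2\tilde\xi_4-\xi_3\tilde\xi_1-\xi_4\tilde\xi_2$
vanishes.

The planes associated with straight sectors are explicit. For $0<z<1$ put
\begin{gather*}
p:=\sqrt z=:\tanh\tau,\qquad \mu:=\frac{\pi^2}{4\theta},\\
\eta=\eta_\theta(\tau):=\int_0^\infty\frac{\sinh\big((\frac\pi2-\theta)x\big)\sin(2\tau x)}{2x\sinh(\theta x)\cosh(\frac\pi2x)}\dd x,
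\end{gather*}
and consider the functions
\begin{equation}\label{feo}
f^{\rm o}(s):=\frac{\sin(ps-\eta)}p,\quad
f^{\rm e}(s):=\cos\mu\,f^{\rm o}(s)+\sin\mu\,\tanh\Big(\frac{\pi\tau}{2\theta}\Big)\frac{\cos(ps-\eta)}p .
\end{equation}
They are even and analytic in $\tau$ near $0$, so they extend analytically in $z$ across $z=0$. Let $\cL_\theta(z)$ be the Lagrangian plane spanned by the vectors $(f_+,f_-,f_+',f_-')(0)$ with $(f_+,f_-)=(f^{\rm e},f^{\rm e})$ and $(f_+,f_-)=(f^{\rm o},-f^{\rm o})$.

Fix $\eps\in(0,1)$ and put $Z:=[-\delta,1-\frac\eps2]$, where $\delta>0$ is sufficiently small.

\begin{defi}\label{defdata}
By \emph{effective data} we mean real functions $V_j(\sigma,z,h)$ and Lagrangian planes $\cL_j(z,h)$, $j=1,\dots,M$, which are $C^\infty$ in $\sigma\in[0,\ell_j]$, $z\in Z$ and $h\in[0,h_0]$, and satisfy
\[
V_j=-z-h(1-z)H_j+\cO(h^2),\qquad \cL_j(z,0)=\cL_{\theta_j}(z).
\]
A number $z\in Z$ is a \emph{root} if the problem
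\begin{equation}\label{eff}
-h^2f_j''+V_j(\cdot,z,h)f_j=0\ \text{ on }(0,\ell_j),\quad \xi_j(f)\in\cL_j(z,h),\quad j=1,\dots,M,
\end{equation}
has a non-zero solution. The roots $z_1(h)\le z_2(h)\le\dots$ are repeated according to the dimension of the space of solutions.
\end{defi}

Our main result is the following.

\begin{theo}\label{thm1}
For every curvilinear polygon and every $\eps\in(0,1)$ there are effective data such that, for each $m\in\NN$ and all large $\alpha$,
\[
\big|E_{K+n}(R^\Omega_\alpha)-\alpha^2\big(z_n(1/\alpha)-1\big)\big|\le C_m\alpha^{-m}
\]
for all $n$ with $E_{K+n}(R^\Omega_\alpha)\le-\eps\alpha^2$, where $C_m$ does not depend on $n$. The Taylor coefficients of $V_j$ at $h=0$ are universal polynomials in $z$, $H_j$ and the derivatives of $H_j$, with
\begin{equation}\label{V2}
V_j=-z-h(1-z)H_j+\tfrac12h^2(1-z^2)H_j^2+\cO(h^3).
\end{equation}
Those of $\cL_j$ are computed recursively from $\theta_j$ and the Taylor coefficients of the two curvatures at $A_j$.
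\end{theo}

The data are smooth up to $h=0$ and across the threshold $z=0$, also at resonant vertices. They can be truncated at any order, and the first truncation is completely explicit.

\begin{theo}\label{thm2}
Let $m\ge0$, and let $\tilde z_n$ be the roots for effective data whose potentials and planes differ from those of Theorem~\ref{thm1} by $\cO(h^{m+2})$ and $\cO(h^{m+1})$, respectively. There is $A>0$ such that
\[
E_{K+n}(R^\Omega_\alpha)=\alpha^2\big(\tilde z_n(1/\alpha)-1\big)+\cO(\alpha^{-m})
\]
uniformly in $n$ with $-\alpha^2+A\alpha\le E_{K+n}(R^\Omega_\alpha)\le-\eps\alpha^2$. If no vertex is resonant, the lower restriction can be dropped. In particular, the explicit data $-z-h(1-z)H_j$ and $\cL_{\theta_j}(z)$ give all these eigenvalues up to a bounded error.
\end{theo}

We now turn to individual eigenvalues, and assume that
\begin{equation}\label{finite}
\text{each $H_*-H_j$ vanishes identically or has no zero of infinite order in $[0,\ell_j]$.}
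\end{equation}
This holds whenever the sides are analytic up to their endpoints. Consider the orders of vanishing $q\in\{0,1,\dots,\infty\}$ of the functions $H_*-H_j$ at all points of the closed sides. Let $q_*$ be the largest one. Let $N$ be the least common multiple of the numbers $q+2$ for the finite orders $q$, with $N:=1$ if there are none.

\begin{theo}\label{thm3}
Assume \eqref{finite}. Then for every $n\in\NN$ there is a complete asymptotic expansion
\[
E_n(R^\Omega_\alpha)\sim\sum_{l\ge0}e_{n,l}\,\alpha^{2-l/N},\qquad\alpha\to+\infty .
\]
For $n\le K$ only integer powers occur. For the side-induced eigenvalues one has
\[
E_{K+n}(R^\Omega_\alpha)=-\alpha^2-H_*\alpha+\alpha^{\frac2{q_*+2}}\big(E_n(B_*)+\cO(\alpha^{-1/N})\big),
\]
where $B_*$ is an $\alpha$-independent one-dimensional operator described in Subsection~\ref{ssec-side}.
\end{theo}

If $q_*=\infty$ and no vertex is resonant, then $B_*$ is the direct sum of the operators $D_j-\frac12H_*^2$ over the sides with $H_j\equiv H_*$. Thus \eqref{kop} is the beginning of a series in $\alpha^{-1}$, and its analog for circular arcs is the beginning of a series in $\alpha^{-1/2}$. A curvature which reaches its maximum only at a corner, with non-zero slope, produces a series in $\alpha^{-1/6}$. We will see in Section~\ref{sec-rem} that \eqref{finite} cannot be omitted, and that smooth effective data do not exist in general for $\eps=0$. We use $C^\infty$ sides throughout, while the finite-order results of \cite{KOP} need only $C^3$.

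Energy-dependent vertex conditions are known from the work of Molchanov and Vainberg \cite{MV} and Grieser \cite{Gr} on thin branched waveguides, and it was suggested in \cite[Sec.~6.3]{KOP} that a similar scattering theory could be developed for sectors. The solvability of the straight sector in closed form is classical, see Peters \cite{Pe}, Malyuzhinets \cite{Ma}, and Lyalinov and Fedorov \cite{LF}. We include a short derivation of \eqref{feo} by their functional equation method, because we also need a uniqueness statement. Our main task is to pass to the curved problem to all orders and to keep track of the numbering, although the eigenvalues may form large and very tight clusters. To this end we couple $R^\Omega_\alpha$ weakly to the one-dimensional operator taken with the opposite sign, show that the coupled operator is invertible, and use the spectral flow.

Section~\ref{sec-prel} collects some tools, and Section~\ref{sec-sect} deals with straight sectors. In Section~\ref{sec-data} we construct the effective data. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec-main}, and Theorem~\ref{thm3} in Section~\ref{sec-exp}. Section~\ref{sec-rem} contains examples and remarks.

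\section{Preliminaries}\label{sec-prel}

\subsection{Notation}

Functions are real-valued unless stated otherwise. We write $\cD(B)$ for the domain of an operator $B$ and $B[u,v]$ for its form. The letters $c,C$ denote positive constants independent of $h$ and $z\in Z$, and $h$ is always small. We fix a smooth function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

We work in the dilated domain $\Omega^h:=h^{-1}\Omega$, where $r$ denotes the distance to the set of vertices. The operator $h^2R^\Omega_\alpha+1-z$ is unitarily equivalent to the operator $P=P(z)$ given by
\[
P[u,v]=\int_{\Omega^h}\big(\nabla u\cdot\nabla v+(1-z)uv\big)-\int_{\partial\Omega^h}uv .
\]
The trace inequality gives
\begin{equation}\label{trace}
P[u,u]\ge\tfrac12\|\nabla u\|^2-C\|u\|^2 .
\end{equation}
By comparison with the Neumann Laplacian, $R^\Omega_\alpha$ has therefore $\cO(h^{-2})$ negative eigenvalues.

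The arc length on the dilated sides is $s=\sigma/h\in(0,L_j)$, $L_j:=\ell_j/h$. Until Section~\ref{sec-exp}, primes on functions defined on the sides denote $s$-derivatives. Given effective data, let $\cA=\cA(z)$ be the self-adjoint operator
\[
\cA f=\big(-f_j''+V_j(hs,z,h)f_j\big)_j\quad\text{in }\bigoplus\nolimits_jL^2(0,L_j),\qquad \xi_j(f)\in\cL_j(z,h).
\]
The roots are the values of $z$ with $\ker\cA(z)\ne\{0\}$. Note that $\|f\|_{H^2}\le C(\|f\|+\|\cA f\|)$. Near a vertex we label the two sides by $\pm$ and measure $s$ from the vertex on both, so that $\xi_j(f)=(f_+,f_-,f_+',f_-')(0)$.

Finally, let $L:=-\partial_t^2+1$ on $(0,\infty)$, with the condition $v'(0)=-v(0)$. Its spectrum is $\{0\}\cup[1,\infty)$, and its kernel is spanned by the unit vector $\psi(t):=\sqrt2e^{-t}$.

\subsection{Families of one-dimensional operators}

By variation of constants, the resolvent of a Schr\"odinger operator on finitely many compact intervals depends smoothly on the potential and on the Lagrangian subspace giving the boundary conditions.

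\begin{lemm}\label{FH}
Let the potentials and planes defining $\cA$ depend smoothly on a parameter, and denote the derivative by a dot. The eigenvalues $\lambda$ of $\cA$, locally labelled in increasing order, are locally Lipschitz. Each one-sided derivative satisfies
\[
\Big|\dot\lambda-\int\dot Vf^2\Big|\le C\sum\nolimits_j|\dot\cL_j|\,|\xi_j(f)|^2
\]
for some normalized eigenfunction $f$, with an absolute constant $C$.
\end{lemm}

\begin{proof}
The spectral projector $\Pi$ for the eigenvalues near a given eigenvalue $\lambda_0$ is smooth, with values in $H^2$. By finite-dimensional perturbation theory \cite[Ch.~II]{Ka}, $\dot\lambda$ is the derivative of $\langle(\cA-\lambda_0)\Pi f,\Pi f\rangle$ for some normalized eigenfunction $f$. After integration by parts it differs from $\int\dot Vf^2$ by $\pm\sum_j\omega(\xi_j(f),\xi_j(\dot\Pi f))$. As $\cL_j$ is Lagrangian, only the component of $\xi_j(\dot\Pi f)$ normal to $\cL_j$ contributes, and this component is $\cO(|\dot\cL_j|\,|\xi_j(f)|)$.
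\end{proof}

\subsection{Spectral flow}

The spectral flow of a path of self-adjoint operators is the net number of eigenvalues crossing zero. We use its homotopy invariance \cite{BLP} in the following form.

\begin{prop}\label{flow}
Let a self-adjoint operator with compact resolvent depend continuously, in the norm resolvent sense, on a point of a closed rectangle. If it is invertible on three closed sides, then the spectral flow along the fourth side is zero.
\end{prop}

\subsection{A Rellich-type lemma}

\begin{lemm}\label{rellich}
Let $\sM(\lambda,\hbar)$ be real symmetric $k\times k$ matrices, defined for $\lambda$ near $0$ and small $\hbar>0$, with an expansion $\sM\sim\sum_l\hbar^l\sM_l(\lambda)$ in $C^1$. Assume that the $\sM_l$ are smooth, $\sM_0(0)=0$, and $\sM_0'(0)$ is negative definite. Then there are exactly $k$ values of $\lambda$ near $0$, counted with the dimension of the kernel, at which $\sM$ is singular. When arranged in increasing order, each has an asymptotic expansion in integer powers of $\hbar$.
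\end{lemm}

\begin{proof}
The $k$ ordered eigenvalues of $\sM$ decrease in $\lambda$ with slopes at most $-c$. So each has exactly one zero, and this zero is $\cO(\hbar)$. If $\sM$ is replaced by its Taylor polynomial $\tilde\sM$ of degree $m\ge1$ in $(\lambda,\hbar)$, the zeros move by $\cO(\hbar^{m+1})$.

The small complex zeros of $\det\tilde\sM(\cdot,\hbar)$ are given by Puiseux series in $\hbar$. For small real $\hbar$ of either sign they are real, since $|\operatorname{Im}\langle\tilde\sM v,v\rangle|\ge c|\operatorname{Im}\lambda|\,|v|^2$ for $v\in\mathbb C^k$. As in Rellich's theorem \cite[Ch.~II, \S6]{Ka}, this excludes fractional exponents. Hence each ordered zero for $\tilde\sM$ is a convergent power series for small $\hbar>0$. Since $m$ is arbitrary, the claim follows.
\end{proof}

\section{Analysis in infinite sectors}\label{sec-sect}

\subsection{Solutions of slow growth}

Let $\theta$ be one of the $\theta_j$. The bisector cuts $\cS_\theta$ into two halves, labelled $\pm$. In each of them we use Cartesian coordinates $(s,t)$ in which it is given by $0<\arg(s+\rmi t)<\theta$. Fix $\varsigma\in(0,1)$ with $\varsigma<\tan(\theta_j/2)$ for all $j$, and put
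\[
\zeta(s,t):=\chi\Big(\frac t{\varsigma s}\Big)\big(1-\chi(s)\big),\qquad \phi:=\max\{s,|x|/2\}.
\]
Then $\partial_t\zeta=0$ at $t=0$, $|\nabla\phi|\le1$, and $\phi=s$ on the support of $\zeta$. Let
\[
\cH_\beta:=\{u:e^{\beta\phi}u\in H^1(\cS_\theta)\},\qquad\cH'_\beta:=(\cH_{-\beta})^* .
\]
The form $P[u,v]$, with $\cS_\theta$ in place of $\Omega^h$, defines bounded operators $P_0:\cH_\beta\to\cH'_\beta$.

We choose a small $\beta_0>0$, with $4\beta_0^2<\eps/2$, and then $\delta\le\beta_0^2/16$ such that $\cE_n<-1-\delta$ for all $n\le K$. Later reductions of $\delta$ only restrict the objects already constructed. If $V=-z+\cO(h)$ and $-f''+Vf=g$, Gronwall's lemma gives
\begin{equation}\label{growth}
|f(s)|+|f'(s)|\le Ce^{\beta_0s/2}\big(|f(0)|+|f'(0)|+\|g\|_{L^2(0,s)}\big).
\end{equation}
By a \emph{solution} we mean a function $u\in\cH_{-2\beta_0}$ with $P_0u=0$.

\begin{lemm}\label{asym}
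If $\beta_0$ is small, every solution has a unique representation
\[
u=\sum\nolimits_\pm\zeta f_\pm(s)\psi(t)+w,\qquad f_\pm''=-zf_\pm,\quad w\in\cH_{2\beta_0}.
\]
\end{lemm}

We write $\xi(u):=(f_+,f_-,f_+',f_-')(0)$.

\begin{proof}
The decay rates $c$ in this proof are independent of the small number $\beta_0$. By elliptic regularity, $u$ and its derivatives are $\cO(e^{2\beta_0|x|})$ away from the vertex. The mean of $u$ over a circle of radius $R$ centered at $x$ equals $I_0(R\sqrt{1-z})u(x)$, where $I_0$ is the modified Bessel function. Taking $R=\frac12\operatorname{dist}(x,\partial\cS_\theta)$, we see that $u$ and $\nabla u$ are $\cO(e^{-c|x|})$ at infinity in the region $t\ge\varsigma s/2$.

Hence $\zeta u$, extended by zero to the half-plane $t>0$, satisfies the Robin condition and
\[
(-\partial_s^2+L-z)(\zeta u)=\cO(e^{-c|x|}).
\]
By variation of constants, its coefficient along $\psi$ is $f(s)+\cO(e^{-cs})$ with $f''=-zf$. On $\psi^\perp$ we have $L-z\ge\eps/2>4\beta_0^2$. So the orthogonal component is the convolution of the projected right-hand side with $\frac12(L-z)^{-1/2}e^{-|s|\sqrt{L-z}}$, and its norm in $L^2(\dd t)$ is $\cO(e^{-cs})$. Elliptic estimates give the same decay for the gradient. It remains to write
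\[
u-\zeta f\psi=(1-\zeta^2)u+\zeta(\zeta u-f\psi)
\]
in each half. The representation is unique because a non-zero $f$ cannot decay faster than $e^{-\sqrt\delta s}$.
\end{proof}

\subsection{Computation of the Cauchy data}

\begin{prop}\label{explicit}
Let $z\in Z$ and let $u$ be a solution. If $\xi(u)=0$, or if $u\in H^1(\cS_\theta)$, then $u=0$. If $z>0$, then $\xi(u)\in\cL_\theta(z)$.
\end{prop}

\begin{proof}
For $z<0$ the claim follows from the choice of $\delta$. Let $z\ge0$. Then $u$ grows at most linearly, and $u\in H^1$ implies $\xi(u)=0$. We may assume that $u$ is even or odd with respect to the bisector, and we work in one half of the sector, with $f:=f_+$. Put $k:=\sqrt{1-z}=1/\cosh\tau$.

\emph{Step 1: functional equations.} For $|\operatorname{Re}y|<\frac\pi2$ define
\[
G(y):=(1-k\sin y)\int_0^\infty u(s,0)e^{-ks\cos y}\dd s .
\]
If also $|\operatorname{Re}y-\theta|<\frac\pi2$, the function $e^{-k(s\cos y+t\sin y)}$ decays exponentially in the half-sector. Green's formula then gives
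\[
G(y)=\int_0^\infty\big(k\sin(\theta-y)\,u-\partial_\nu u\big)e^{-kr\cos(\theta-y)}\dd r,
\]
where the integral is taken along the bisector. Here we use the standard fact \cite{Gv} that near the vertex $u$ is bounded and $\nabla u=\cO(r^{c-1})$ for some $c>0$.

The two formulas show that $G$ is holomorphic for $-\frac\pi2<\operatorname{Re}y<\theta+\frac\pi2$ and bounded for $0\le\operatorname{Re}y\le\theta$. They also show that
\begin{equation}\label{funct}
G(-y)=\frac{1+k\sin y}{1-k\sin y}\,G(y),\qquad G(\theta-y)=\mp G(\theta+y),
\end{equation}
with the upper sign for even $u$ and the lower sign for odd $u$.

\emph{Step 2: their solution.} The function
\[
F(y):=\int_0^\infty\frac{\big(\cosh((y-\theta)x)-1\big)\cos(\tau x)}{x\sinh(\theta x)\cosh(\frac\pi2x)}\dd x
\]
is holomorphic for $|\operatorname{Re}y-\theta|<\theta+\frac\pi2$ and even about $\theta$. Using the formula
$\int_0^\infty\frac{\sinh(yx)}{x\cosh(\pi x/2)}\dd x=\log\tan(\frac\pi4+\frac y2)$
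at the points $y\pm\rmi\tau$, we obtain
\[
F(-y)-F(y)=2\int_0^\infty\frac{\sinh(yx)\cos(\tau x)}{x\cosh(\frac\pi2x)}\dd x=\log\frac{1+k\sin y}{1-k\sin y}.
\]
For $y=y_1+\rmi y_2$ with $0\le y_1\le\theta$, the inequality $\coth a\le a^{-1}+a$ gives
\[
\operatorname{Re}F(y)-F(y_1)\ge-\int_0^\infty\frac{(1-\cos(y_2x))\coth(\theta x)}{x\cosh(\frac\pi2x)}\dd x\ge-\frac{\pi|y_2|}{2\theta}-C.
\]
By \eqref{funct}, $Q:=Ge^{-F}$ extends by reflections to an even entire function with
\[
Q(y+2\theta)=\mp Q(y),\qquad |Q(y)|\le Ce^{\pi|y_2|/(2\theta)}.
\]
Its Fourier expansion shows that $Q=Q_0\cos\frac{\pi y}{2\theta}$ for even $u$, and $Q=Q_0$ for odd $u$, with a real constant $Q_0$. If $Q_0=0$, then $u$ has zero Cauchy data on the boundary, hence $u=0$.

\emph{Step 3: behavior at infinity.} The Laplace transform of $f$ is explicit, and that of the trace of $w$ is holomorphic near the imaginary axis. Thus, near $y_0:=\frac\pi2+\rmi\tau$,
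\[
G(y)=\sqrt2\,\frac{f'(0)+f(0)\,k\cos y}{1+k\sin y}+(1-k\sin y)\,G_1(y)
\]
with $G_1$ holomorphic. If $f=0$, then $G$ vanishes at $y_0$, to second order when $\tau=0$. A non-zero $Q$ has only simple real zeros, so $u=0$ in this case.

For $\tau>0$ we get $f'(0)-\rmi pf(0)=\sqrt2\,G(y_0)$. Since $\operatorname{Im}F(y_0)=\eta$, this number is a real multiple of $e^{\rmi\eta}$ for odd $u$, and of $e^{\rmi\eta}(\cos\mu-\rmi\sin\mu\tanh\frac{\pi\tau}{2\theta})$ for even $u$. These are the values of $f'(0)-\rmi pf(0)$ for $f=f^{\rm o}$ and $f=f^{\rm e}$, respectively.
\end{proof}

At $z=0$ the formulas \eqref{feo} become
\[
f^{\rm o}=s-\eta_\theta'(0),\qquad f^{\rm e}=\cos\mu\,f^{\rm o}+\tfrac\pi{2\theta}\sin\mu,
\]
and $\cos\mu=0$ exactly for the resonant angles. Hence $\cL_\theta(0)$ is given by
\begin{equation}\label{thresh}
\begin{aligned}
&(f_+,f_-)=\Theta(f_+',f_-')\ \text{ with a matrix }\Theta&&\text{in the non-resonant case},\\
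&f_+=f_--2\eta_\theta'(0)f_+',\quad f_-'=-f_+'&&\text{in the resonant case}.
\end{aligned}
\end{equation}

\subsection{The inhomogeneous problem}

For $\xi\in\RR^4$ let $f_\pm$ solve $f_\pm''=-zf_\pm$ with Cauchy data $\xi$, and put $\cC_0\xi:=\sum_\pm[-\Delta,\zeta](f_\pm\psi)$. On the support of $\nabla\zeta$ one has $t\ge c|x|-C$, so $\cC_0\xi\in\cH'_{2\beta_0}$ if $\beta_0$ is small. As is customary for waveguides \cite{NP}, we treat the coefficients of the asymptotics as additional unknowns.

\begin{prop}\label{onto}
For $z\in Z$ and $\beta\in[\beta_0,2\beta_0]$ the operator
\[
\cP_0:\RR^4\times\cH_\beta\to\cH'_\beta,\qquad(\xi,w)\mapsto\cC_0\xi+P_0w,
\]
is surjective, and $(\xi,w)\mapsto\xi$ maps its kernel isomorphically onto $\cL_\theta(z)$. A right inverse and a basis of the kernel can be chosen smooth in $z$.
\end{prop}

\begin{proof}
We first show that $P_0:\cH_\beta\to\cH'_\beta$ is Fredholm. In the half-plane, conjugation by $e^{\beta s}$ and the Fourier transform in $s$ turn $-\partial_s^2+L-z$ into $(y+\rmi\beta)^2+L-z$, $y\in\RR$. Since $-z<\beta^2<1-z$, we have
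\[
|(y+\rmi\beta)^2+a-z|\ge c(1+y^2+a)\quad\text{for }a\in\{0\}\cup[1,\infty).
\]
So the conjugated operator is an isomorphism from $H^1$ onto its dual. We apply this to $\zeta u$ in each half of the sector. For the remaining part $u_0:=(1-\zeta)u$ we use
\[
P_0[u_0,e^{2\beta\phi}u_0]\ge c\|u_0\|^2_{\cH_\beta}-C\int_{\partial\cS_\theta\cap\{|x|\le1\}}u^2 .
\]
The local trace map is compact. So is $[\Delta,\zeta]:\cH_\beta\to\cH'_\beta$, being a first order operator whose coefficients vanish at infinity. Hence $\|u\|_{\cH_\beta}$ is bounded by $C\|P_0u\|_{\cH'_\beta}$ plus a compact seminorm. The same holds with $-\beta$ in place of $\beta$, that is, for the adjoint. This proves the Fredholm property.

The range of $P_0$ is thus the annihilator of the space of solutions. For a solution $v$, Green's formula and Lemma~\ref{asym} give $\langle\cC_0\xi,v\rangle=\omega(\xi,\xi(v))$. If $v$ annihilates the range of $\cP_0$, then $\xi(v)=0$, and $v=0$ by Proposition~\ref{explicit}. This range is closed, so $\cP_0$ is surjective.

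By Lemma~\ref{asym} and Proposition~\ref{explicit}, the kernel projects isomorphically onto $\cL:=\{\xi(v):v\text{ is a solution}\}$. Moreover, $\xi\in\cL$ if and only if $\cC_0\xi$ is in the range of $P_0$, i.e.\ if and only if $\omega(\xi,\cL)=0$. Therefore $\dim\cL=2$, and $\cL=\cL_\theta(z)$ for $z>0$. The operator $\cP_0$ is analytic in $z$, hence so are the right inverse $\cP_0^*(\cP_0\cP_0^*)^{-1}$ and the projector onto the kernel. In particular, $\cL=\cL_\theta(z)$ on all of $Z$.
\end{proof}

\section{Construction of the effective data}\label{sec-data}

\subsection{Sides}

Near a side of $\Omega^h$ we use tubular coordinates $(s,t)$, where $t$ is the distance to the side. We drop the index $j$. With $\rho:=1-htH(hs)$, the area element is $\rho\dd s\dd t$, and
\[
-\Delta+1-z=-\rho^{-1}\partial_s\rho^{-1}\partial_s+L+hH\rho^{-1}\partial_t-z .
\]
The following adiabatic construction is related to those of \cite{HK}. We look for approximate solutions of the form
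\[
Uf:=a(hs,t,z,h)f(s)+b(hs,t,z,h)f'(s).
\]
If $f''=Vf+Yf'$, then $\partial_s$ acts on the coefficients by
\[
\mathsf D(a,b)=(\hat a,\hat b):=(h\partial_\sigma a+Vb,\ a+h\partial_\sigma b+Yb).
\]

\begin{lemm}\label{side}
There are smooth functions $V(\sigma,z,h)$, $a$ and $b$ with the following properties, where $Y=0$. The Taylor series of $V$ is as described in Theorem~\ref{thm1}. The functions $a,b$ satisfy the Robin condition at $t=0$, all their derivatives are $\cO(e^{-t/2})$, and $(a,b)=(\psi,0)$ at $h=0$. For $f\in H^2$, $g:=-f''+Vf$ and $t\le c/h$,
\begin{equation}\label{PU}
(-\Delta+1-z)Uf=\rho^{-2}\hat b\,g+\rho^{-1}\partial_s(\rho^{-1}b\,g)+\cO(h^\infty e^{-t/3})\big(|f|+|f'|\big).
\end{equation}
Finally, as a formal series in $h$,
\begin{equation}\label{flux}
\cN:=\int_0^\infty\rho^{-1}(a\hat b-b\hat a)\dd t=1 .
\end{equation}
\end{lemm}

\begin{proof}
We first allow $Y\ne0$ and solve
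\[
\big(-\rho^{-1}\mathsf D\rho^{-1}\mathsf D+L+hH\rho^{-1}\partial_t-z\big)(a,b)=0
\]
in formal power series in $h$, starting from $(a_0,b_0)=(\psi,0)$, $V_0=-z$ and $Y_0=0$. At $h=0$ we have $\mathsf D^2=-z$. So the equation of order $m\ge1$ has the form
\[
L(a_m,b_m)-(V_m,Y_m)\psi=\text{terms already known}.
\]
By induction the right-hand side is $e^{-t}$ times a polynomial in $t$, $z$, $H$ and the derivatives of $H$. Projection onto $\psi$ determines $V_m$ and $Y_m$. Then there are unique $a_m,b_m\perp\psi$ of the same type which satisfy the equation and the Robin condition.

At first order one finds
\[
V_1=-(1-z)H,\qquad a_1=zH\big(\tfrac14-\tfrac{t^2}2\big)\psi,\qquad b_1=Y_1=0 .
\]
The first three moments of $\psi^2$ are $\frac12,\frac12,\frac34$, and at second order we get
\[
V_2=\big\langle(3zt^2H^2-2tHV_1-tH^2)\psi+2ztHa_1+H\partial_ta_1,\psi\big\rangle=\tfrac12(1-z^2)H^2 .
\]

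For two formal solutions $u_i=Uf_i$, Green's formula shows that the flux
\begin{equation}\label{wronsk}
\int_0^\infty\rho^{-1}(u_1\partial_su_2-u_2\partial_su_1)\dd t=\cN\,(f_1f_2'-f_2f_1')
\end{equation}
does not depend on $s$. Hence $h\partial_\sigma\cN+Y\cN=0$, where $\cN=1+\cO(h)$. The substitution $f=\cN^{-1/2}\tilde f$ therefore leads to new series with $Y=0$ and $\cN=1$. It adds $\frac14Y^2-\frac h2\partial_\sigma Y=\cO(h^3)$ to $V$. We sum the new series by Borel's lemma. For arbitrary $f$ one has $\partial_s(af+bf')=\hat af+\hat bf'-bg$, and using this rule twice gives \eqref{PU}.
\end{proof}

\subsection{Vertices}

Fix a vertex $A_j$ and a small $r_0>0$. For $\xi\in\RR^4$ let $f^\xi_\pm$ be the solutions of $f''=Vf$ on the two adjacent sides with Cauchy data $\xi$. We regard $\zeta$ as a function of the tubular coordinates and put
\[
\cC_j\xi:=\sum\nolimits_\pm[-\Delta,\zeta]\,Uf^\xi_\pm
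\]
within distance $r_0/h$ of the vertex, and $\cC_j\xi:=0$ elsewhere.

\begin{lemm}\label{vertex}
There are a smooth family of Lagrangian planes $\cL_j(z,h)$ with $\cL_j(z,0)=\cL_{\theta_j}(z)$, and uniformly bounded linear maps $W_j:\cL_j(z,h)\to H^1(\Omega^h)$, such that
\begin{equation}\label{corr}
P[W_j\xi,u]+\langle\cC_j\xi,u\rangle=\cO(h^\infty)\,|\xi|\,\|u\|_{H^1},\qquad u\in H^1(\Omega^h).
\end{equation}
\end{lemm}

\begin{proof}
Place $A_j$ at the origin. Let $\gamma_\pm$ be the arc length parametrizations of the two sides, smoothly extended past the vertex, and let $e_\pm:=\gamma'_\pm(0)$. The map
\[
\Phi(x_+e_++x_-e_-):=\gamma_+(x_+)+\gamma_-(x_-)
\]
is a local diffeomorphism tangent to the identity. Near the origin it sends the tangent sector onto $\Omega$ and preserves the arc length on the boundary. In the chart $x\mapsto h^{-1}\Phi(hx)$ we have
\begin{equation}\label{chart}
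P[u,v]=\int_{\cS_{\theta_j}}\big(\mathsf G(hx)\nabla u\cdot\nabla v+(1-z)\mathsf g(hx)uv\big)-\int_{\partial\cS_{\theta_j}}uv,
\end{equation}
where $\mathsf G$ and $\mathsf g$ are smooth, $\mathsf G(0)$ is the identity matrix, and $\mathsf g(0)=1$.

In this chart $\cC_j\xi$ is smooth in $(x,z,h)$ and equals $\cC_0\xi$ at $h=0$. All its derivatives are $\cO(e^{-3\beta_0|x|})$ if $\beta_0$ is small. Indeed, this follows from \eqref{growth} and from the inequality $t\ge c|x|-C$ on its support, because differentiation in $z$ or $h$ only produces polynomial factors. So $(\xi,w)\mapsto\cC_j\xi+Pw$ has a Taylor series $\sum_lh^l\cP_l$, where $\cP_l$ maps $\RR^4\times\cH_\beta$ into $\cH'_{\beta'}$ for $\beta_0\le\beta'<\beta\le2\beta_0$.

Start from either element of a smooth basis of $\ker\cP_0$. By Proposition~\ref{onto} we can solve successively
\[
\cP_0(\xi_m,w_m)=-\sum_{l=1}^m\cP_l(\xi_{m-l},w_{m-l}),
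\]
smoothly in $z$, along a strictly decreasing sequence of weights in $(\beta_0,2\beta_0]$. Borel summation in $C^\infty(Z;\RR^4\times\cH_{\beta_0})$ gives two pairs $(\xi^i,w^i)$, $i=1,2$. We cut $w^i$ off at distance $r_0/h$ and set $W_j\xi^i:=w^i$. The Taylor remainders of the coefficients in \eqref{chart} are $\cO(h^m|x|^m)$, so \eqref{corr} holds on the span of $\xi^1$ and $\xi^2$.

It remains to make this span Lagrangian. Put $u^i:=\sum_\pm\zeta Uf^{\xi^i}_\pm+w^i$ and $R:=m|\log h|$, with $m$ arbitrary. By \eqref{growth}, \eqref{PU} and \eqref{corr}, one has $P[u^i,v]=\cO(h^\infty)\|v\|_{H^1}$ for $v$ supported within distance $4R$ of the vertex. Take a cut-off $\chi_R$ with bounded gradient which is supported there, equals $1$ within distance $R$, and depends only on $s$ on the support of $\zeta$. By \eqref{flux} and \eqref{wronsk},
\begin{align*}
\cO(h^\infty)&=P[u^1,\chi_Ru^2]-P[u^2,\chi_Ru^1]=\int\nabla\chi_R\cdot(u^2\nabla u^1-u^1\nabla u^2)\\
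&=\omega(\xi^1,\xi^2)+\cO(e^{-cR})+\cO(h^\infty).
\end{align*}
Hence $\omega(\xi^1,\xi^2)=\cO(h^\infty)$. A smooth $\cO(h^\infty)$ change of $\xi^2$ makes it zero and preserves \eqref{corr}.
\end{proof}

Lemmas~\ref{side} and~\ref{vertex} define the effective data of Theorem~\ref{thm1}.

\subsection{Identification operators}

Near the $j$th side put
\[
\zeta_j:=\zeta(s,t)\,\zeta(L_j-s,t)\,\chi(\sqrt h\,t).
\]
These functions have disjoint supports, on which $\rho=1+\cO(\sqrt h)$. Define
\[
If:=\sum\nolimits_j\zeta_jf_j\psi,\qquad Jf:=\sum\nolimits_j\big(\zeta_jUf_j+W_j\xi_j(f)\big).
\]
The operator $I$ maps $\bigoplus_jL^2(0,L_j)$ to $L^2(\Omega^h)$, does not depend on $z$, and has norm at most $2$. The operator $J$ maps $\cD(\cA)$ to $H^1(\Omega^h)$.

\begin{prop}\label{ident}
For $f\in\cD(\cA)$ and $u\in H^1(\Omega^h)$,
\begin{gather}
\begin{aligned}
\big|P[Jf,u]-\langle I\cA f,u\rangle\big|\le{}& C\|\cA f\|\big(h\|u\|_{H^1}+\|e^{-cr}u\|\big)\\
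&+\cO(h^\infty)\|f\|\,\|u\|_{H^1},
\end{aligned}\label{inter}\\
\langle Jf,If\rangle\ge\tfrac34\|f\|^2-C\sum\nolimits_j|\xi_j(f)|^2-C\|\cA f\|^2.\label{mass}
\end{gather}
\end{prop}

\begin{proof}
Let $g:=\cA f$. Since $\partial_\nu\zeta_j=0$,
\[
P[\zeta_jUf_j,u]=P[Uf_j,\zeta_ju]+\big\langle[-\Delta,\zeta_j]Uf_j,u\big\rangle .
\]
By \eqref{PU}, the first term equals
\[
\iint g_j\rho^{-1}\big(\hat b\,\zeta_ju-b\,\partial_s(\zeta_ju)\big)\dd s\dd t=\langle\zeta_jg_j\psi,u\rangle+\cO(h)\|g\|\,\|u\|_{H^1},
\]
up to $\cO(h^\infty)\|f\|_{H^2}\|u\|$. In the second term, the region $t\ge\frac12h^{-1/2}$ contributes an error of the latter kind. In the remaining region the commutator is supported near the vertices, where $\zeta_j=\zeta$ and $t\ge cr-C$.

Near a vertex we write $f_\pm=f_\pm^\xi+(f_\pm-f^\xi_\pm)$, where $\xi$ is the vector of Cauchy data of $f$. The contribution of $f^\xi_\pm$ is cancelled by the corrector, by \eqref{corr}. The difference has zero Cauchy data, so by \eqref{growth} it contributes at most $C\|g\|\,\|e^{-cr}u\|$. This proves \eqref{inter}.

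Next, $\|Jf-If\|\le Ch\|f\|_{H^1}+C\sum_j|\xi_j(f)|$. Moreover,
\[
\int\zeta_j^2\psi^2\rho\dd t=1+\cO\big(h+e^{-cs}+e^{-c(L_j-s)}\big).
\]
Together with \eqref{growth} this gives $\|If\|^2\ge(1-Ch)\|f\|^2-C\sum_j|\xi_j(f)|^2-C\|g\|^2$, and \eqref{mass} follows.
\end{proof}

\section{Comparison of the spectra: Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec-main}

\subsection{First properties of the roots}

In this subsection the effective data are arbitrary.

\begin{lemm}\label{small}
For each $\kappa>0$ there is $C_\kappa$ such that, for small $\delta$ and $h$,
\[
\sum\nolimits_j|\xi_j(f)|^2\le\kappa\|f\|^2+C_\kappa\|(\cA-\lambda)f\|^2,\qquad f\in\cD(\cA),\quad|\lambda|\le\delta .
\]
\end{lemm}

\begin{proof}
If $f''=-k^2f$ with $0\le k\le1$, and $R\ge1$, then
\[
\int_0^Rf^2\ge cR\big(f(0)^2+f'(0)^2\big),
\]
as one sees by considering the cases $kR\le1$ and $kR\ge1$. Fix $R$ large in terms of $\kappa$. The potential $V-\lambda$ differs by $\cO(\delta+h)$ from such a constant $-k^2$. It remains to apply variation of constants on the intervals of length $R$ adjacent to the vertices.
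\end{proof}

\begin{lemm}\label{roots}
The following holds for small $\delta$ and $h$.
\begin{itemize}
\item[(a)] As long as they lie in $[-\delta,\delta]$, the eigenvalues of $\cA(z)$ decrease in $z$ with slopes in $[-2,-\frac12]$. The number of roots is $\cO(1/h)$.
\item[(b)] There is $\Lambda>0$ such that all roots satisfy $z\ge-hH_*-\Lambda h^2$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) As $\partial_zV=-1+\cO(h)$, the bound on the slopes follows from Lemmas~\ref{FH} and~\ref{small}. Therefore the number of roots within distance $\delta/2$ of a point $z$ is at most the number of eigenvalues of $\cA(z)$ in $[-\delta,\delta]$. This number is $\cO(1/h)$, by comparison with the Dirichlet conditions.

(b) Suppose that $k^2:=-z-hH_*>\Lambda h^2$ with $\Lambda$ large, and let $\cA(z)f=0$. For $h\le\delta$ we have $k^2/2\le V\le C\delta$. Put $X:=\|f'\|^2+\int Vf^2$. The inequality
\begin{equation}\label{sob}
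\|g\|_\infty^2\le C\|g\|\big(\|g'\|+h\|g\|\big),
\end{equation}
applied to $f$ and $f'$, gives $\|f\|_\infty^2\le CX/k$ and $\|f'\|_\infty^2\le C\sqrt\delta X$.

By \eqref{thresh}, on $\cL_\theta(0)$ one has $|f_+f_+'+f_-f_-'|\le C(f_+'^2+f_-'^2)$. The plane $\cL_j(z,h)$ is at distance $\cO(k^2+h)$ from $\cL_{\theta_j}(0)$. Integration by parts now gives
\[
X=-\sum_{\text{vertices}}(f_+f_+'+f_-f_-')\le C\|f'\|_\infty^2+C(k^2+h)\|f\|^2_\infty\le C\big(\sqrt\delta+\Lambda^{-1/2}\big)X .
\]
Hence $f=0$.
\end{proof}

\subsection{Invertibility of the coupled operator}

We return to the data of Section~\ref{sec-data}.

\begin{lemm}\label{compact}
Consider sequences $h\to0$, $z\in Z$ and $u\in\cD(P)$ with $\|u\|\le1$ and $\|P(z)u\|\to0$. Then $\|u\|_{H^1}$ is bounded, $\|(1+r)^{-1}u\|\to0$, and
\[
\|I^*u\|^2\ge\tfrac\eps2\|u\|^2-o(1).
\]
\end{lemm}

\begin{proof}
The $H^1$ bound follows from \eqref{trace}. We may assume that $z$ converges. In the chart \eqref{chart}, every local weak limit of $u$ is a solution belonging to $H^1(\cS_{\theta_j})$, so it vanishes by Proposition~\ref{explicit}. By compactness, $u$ and its trace tend to zero in $L^2$ on each set $\{r\le R\}$. This gives the second claim.

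Let $\tilde\zeta:=\sum_j\zeta_j$. Then $|\nabla\tilde\zeta|\le C((1+r)^{-1}+\sqrt h)$, and $\tilde\zeta=1$ on the part of the boundary where $r\ge2$. Consequently,
\[
o(1)=P[u,u]\ge P[\tilde\zeta u,\tilde\zeta u]+(1-z)\int(1-\tilde\zeta^2)u^2-o(1).
\]
In tubular coordinates, the inequality $L\ge1-\langle\cdot,\psi\rangle\psi$ gives
\[
P[\tilde\zeta u,\tilde\zeta u]\ge(1-z)\|\tilde\zeta u\|^2-\|I^*u\|^2-C\sqrt h\,\|u\|^2_{H^1}.
\]
As $1-z\ge\eps/2$, the last claim follows.
\end{proof}

For $\varkappa\ge0$ consider the operator
\[
\mathbb M(z,\varkappa):=\begin{pmatrix}P(z)&\varkappa I\\ \varkappa I^*&-\cA(z)\end{pmatrix}\quad\text{on }\cD(P)\oplus\cD(\cA(z)).
\]
It is self-adjoint, and its resolvent is compact and norm continuous in $(z,\varkappa)$.

\begin{prop}\label{invert}
If $\delta$ is small, then for each $m\in\NN$ and all small $h$ the operator $\mathbb M(z,h^m)$ is invertible for every $z\in Z$.
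\end{prop}

\begin{proof}
By \eqref{mass} and Lemma~\ref{small}, we can fix $\delta$ so that
\[
\langle Jf,If\rangle\ge\tfrac12\|f\|^2-C\|\cA f\|^2 .
\]
Suppose that along a sequence $h\to0$ there are $z$, $u$ and $f$ with
\[
Pu=-h^mIf,\qquad\cA f=h^mI^*u,\qquad\|u\|^2+\|f\|^2=1 .
\]
The first equation gives $P[Jf,u]=-h^m\langle Jf,If\rangle$, and it shows that Lemma~\ref{compact} applies to $u$. The second equation and \eqref{inter} then give
\[
P[Jf,u]=h^m\|I^*u\|^2+o(h^m).
\]
We compare the two expressions and divide by $h^m$:
\[
o(1)=\|I^*u\|^2+\langle Jf,If\rangle\ge\tfrac\eps2\|u\|^2+\tfrac12\|f\|^2-o(1).
\]
This contradicts the normalization.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Put $y_n:=1+h^2E_n(R^\Omega_\alpha)$ and fix $m\ge4$. Call $z\in[-\frac\delta2,1-\frac{3\eps}4]$ \emph{good} if its distance to all the $y_n$ and to all roots is at least $8h^m$. At a good point, $P(z)$ has no spectrum in $[-3h^m,3h^m]$, and by Lemma~\ref{roots}(a) neither has $\cA(z)$. Since $\|I\|\le2$, the operator $\mathbb M(z,\varkappa)$ is then invertible for all $\varkappa\in[0,h^m]$.

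By \eqref{khalile} and Lemma~\ref{roots}(b), the point $-\delta/2$ is good. Exactly $K$ of the $y_n$ lie below it, and no root does. Let $z>-\delta/2$ be another good point. By Proposition~\ref{invert}, we can apply Proposition~\ref{flow} to $\mathbb M$ on $[-\delta/2,z]\times[0,h^m]$. It shows that the spectral flow of $P\oplus(-\cA)$ along $[-\delta/2,z]$ vanishes. The eigenvalues of $P$ cross zero downwards at the $y_n$, and those of $-\cA$ cross zero upwards at the roots. Therefore
\[
\#\{n\ge1:y_{K+n}<z\}=\#\{n\ge1:z_n<z\}\quad\text{for every good }z .
\]

The points which are not good form a set of measure $\cO(h^{m-2})$. If $y_{K+n}\le1-\eps$, there are thus good points on both sides of $y_{K+n}$ at distance at most $h^{m-3}$. The last identity shows that $z_n$ exists and lies between them. Hence $|y_{K+n}-z_n|\le h^{m-3}$, and $m$ is arbitrary. The assertions about the Taylor coefficients are contained in the constructions of Section~\ref{sec-data}.\qed

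\subsection{Truncated data: Proof of Theorem~\ref{thm2}}

Join the two sets of data by a path, linearly for the potentials and along geodesics of the Lagrangian Grassmannian for the planes. Lemma~\ref{roots} holds uniformly along the path. In particular, the roots move continuously and none of them passes through $-\delta$, so their numbering is preserved. By Lemmas~\ref{FH} and~\ref{roots}(a), the speed of a root is at most
\[
Ch^{m+2}+Ch^{m+1}\sup\sum\nolimits_j|\xi_j(f)|^2,
\]
where $f$ runs over the normalized eigenfunctions of $\cA(z)$ with eigenvalues $|\lambda|\le h$ and with $z$ near this root. In view of Theorem~\ref{thm1}, it suffices to show that $|\xi_j(f)|^2\le Ch$.

Let $z\ge Ah/2$ with $A$ large. Then $Q:=\lambda-V$ lies between $z/2$ and $2z$, and $|Q'|\le Ch^2$. The function $F:=f'^2+Qf^2$ satisfies $|F'|\le ChF$, so it varies by a bounded factor along each side. Integrating by parts on a side, we obtain
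\[
\frac ch\sup F\le\int F=2\int Qf^2+ff'\Big|_0^{L_j}\le Cz+Cz^{-1/2}\sup F .
\]
As $z^{-1/2}=o(1/h)$, this gives $\sup F\le Chz$, and the required bound follows.

Now suppose that no vertex is resonant. By Lemma~\ref{roots}(b) only the case $|z|\le Ch$ remains. Then $\|f''\|\le Ch$, hence $\|f'\|\le Ch^{1/2}$, and $\|f'\|^2_\infty\le Ch^{3/2}$ by \eqref{sob}. By \eqref{thresh} we have $|\xi_j(f)|\le C\|f'\|_\infty$, which completes the proof.\qed

\section{Complete expansions: Proof of Theorem~\ref{thm3}}\label{sec-exp}

\subsection{Corner-induced eigenvalues}

This part follows the scheme used by Bonnaillie-No\"el and Dauge \cite{BND} for magnetic Laplacians. Take a discrete eigenvalue of some $T_{\theta_j}$. It is simple and lies below the essential spectrum. So its eigenfunction decays exponentially, and the reduced resolvent maps $\cH'_\beta$ to $\cH_\beta$ for small $\beta>0$.

The Taylor coefficients in $h$ of the form \eqref{chart} are forms with polynomial coefficients. The Rayleigh--Schr\"odinger recursion, carried out along a decreasing sequence of weights, thus gives a formal eigenvalue in powers of $h$ and a formal eigenfunction with exponentially decaying coefficients. After summation and truncation we obtain $K$ quasimodes, with residuals $\cO(h^\infty)$ in the dual of $H^1(\Omega^h)$ and with Gram matrix tending to the identity.

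If a formal eigenvalue occurs $k$ times, at least $k$ eigenvalues of $h^2R^\Omega_\alpha$ therefore have this expansion. By \eqref{khalile} this accounts for the first $K$ eigenvalues.

\subsection{Side-induced eigenvalues}\label{ssec-side}

By Theorem~\ref{thm1} it suffices to expand the roots $z_n(h)$ for fixed $n$. We use the variable $\sigma$, as in \eqref{eff}, and put $\hbar:=h^{1/N}$.

\emph{Step 1: rescaling.} Call a side \emph{flat} if $H_j\equiv H_*$. Cut the other sides at the finitely many zeros of $H_*-H_j$. At each end $e$ of a resulting interval, with $\sigma$ measured from this end,
\[
H_*-H=c_e\sigma^{q_e}\big(1+\cO(\sigma)\big),\qquad c_e>0,\quad0\le q_e<\infty .
\]
Put $d_e:=h^{1/(q_e+2)}$ for such an end, and $d_e:=1$ for a flat side $e$. The largest of these scales is $d_*=h^{1/(q_*+2)}\ge h^{1/3}$. We call $e$ \emph{principal} if $d_e=d_*$. Substitute
\[
z=-hH_*+h^2d_*^{-2}\lambda,\qquad f(\sigma)=(d_e/d_*)^{1/2}g_e(x),\quad x=\sigma/d_e .
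\]
All Wronskians are multiplied by the same factor, so self-adjoint boundary conditions remain self-adjoint. By Lemma~\ref{roots}(b) there are no roots with $\lambda<-\Lambda$. We consider $|\lambda|\le\Lambda$, with $\Lambda$ arbitrarily large but fixed.

The quotient $z/h$ is a polynomial in $(\lambda,\hbar)$, equal to $-H_*$ at $\hbar=0$. By \eqref{V2} the equation becomes $-g_e''+Q_eg_e=0$, where
\[
Q_e=\frac{d_e^2}h(H_*-H)(d_ex)-\frac{d_e^2}{d_*^2}\lambda+d_e^2\Big(\frac zhH+\frac{H^2}2+\cO(h)\Big).
\]
This function is smooth in $(x,\lambda,\hbar)$, and its derivatives are polynomially bounded in $x$. At $\hbar=0$ it equals $-\frac12H_*^2-\lambda$ on a flat side, $c_ex^{q_e}-\lambda$ at a principal end, and $c_ex^{q_e}$ at the other ends.

\emph{Step 2: reduction to fixed intervals.} Fix a large $X$. Consider a non-flat interval with ends $e,e'$, and its middle part between the two points $x=X$. There the potential is positive, and $Q_e\ge c$ from $x=X$ up to the midpoint of the interval. We may therefore replace the middle part by its Dirichlet-to-Neumann matrix, which expresses $g_e'(X),g_{e'}'(X)$ through $g_e(X),g_{e'}(X)$.

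To expand this matrix, solve $-g''+Q_eg=0$, $g(X)=1$, on $(X,\infty)$ in formal power series in $\hbar$ with exponentially decaying coefficients. The partial sums, cut off before the midpoint, have residuals of arbitrarily high order in $\hbar$. By the energy estimate they approximate the exact solution to arbitrarily high order, and the same holds after differentiation in $\lambda$. So the diagonal entries have expansions in powers of $\hbar$, and the off-diagonal entries are $\cO(\hbar^\infty)$, in $C^1$ with respect to $\lambda$.

\emph{Step 3: vertex conditions.} At a cut point inside a side the two scales agree, and we have the Kirchhoff conditions $g_+=g_-$, $g_+'+g_-'=0$.

At a non-resonant vertex, \eqref{thresh} shows that the condition has the form
\[
g_e=\sum\nolimits_{e'}h(d_ed_{e'})^{-1/2}\,\Theta_{ee'}(z,h)\,g'_{e'},\qquad e,e'\in\{+,-\},
\]
with a smooth matrix $\Theta$. As $d_e\ge h^{1/2}$, it tends to the Dirichlet condition.

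At a resonant vertex we label the sides so that $d_-\le d_+$. By \eqref{thresh} the condition has the form
\begin{equation}\label{rescond}
\begin{aligned}
g_+&=\Theta_{11}(d_-/d_+)^{1/2}g_-+\Theta_{12}(h/d_+)g_+',\\
g_-'&=(\Theta_{21}/h)\,d_-\,g_-+\Theta_{22}(d_-/d_+)^{1/2}g_+',
\end{aligned}
\end{equation}
where $\Theta(z,h)$ is smooth, and $\Theta_{11}=1$, $\Theta_{22}=-1$, $\Theta_{21}=0$ at $z=h=0$. In particular, $\Theta_{21}/h$ is a smooth function of $(z/h,h)$. There are three possible limits as $\hbar\to0$:
\begin{itemize}
\item $g_+=0$ and $g_-'=0$, if $d_-\ne d_+$;
\item the Kirchhoff conditions, if $d_-=d_+<1$;
\item $g_+=g_-$ and $g_+'+g_-'=b_jg_-$, with a constant $b_j$ independent of $\lambda$, if both sides are flat.
\end{itemize}
In all cases the coefficients are smooth in $(\lambda,\sqrt\hbar)$.

\emph{Step 4: the limit problem.} We have obtained self-adjoint operators $\cB(\lambda,\hbar)$ on a fixed union of compact intervals, whose kernels have the same dimensions as those of $\cA(z)$. Their resolvents have expansions in powers of $\sqrt\hbar$, in $C^1$ with respect to $\lambda$.

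At $\hbar=0$ the principal pieces decouple from the others, and on the latter the operator is strictly positive. On the principal pieces, the kernel of $\cB(\lambda,0)$ consists of the restrictions of the elements of $\ker(B_*-\lambda)$, where $B_*$ acts as
\begin{align*}
&-\partial_x^2+c_ex^{q_*}\ \text{ on one half-line for each principal end},&&\text{if }q_*<\infty,\\
&-\partial_x^2-\tfrac12H_*^2\ \text{ on the flat sides},&&\text{if }q_*=\infty,
\end{align*}
with the limiting conditions of Step~3. This operator is bounded below and has compact resolvent. For $\lambda$ away from its spectrum, $\cB(\lambda,\hbar)$ is invertible when $\hbar$ is small.

\emph{Step 5: expansion.} Let $\lambda_0$ be an eigenvalue of $B_*$ of multiplicity $k$, and let $v_1,\dots,v_k$ be a basis of $\ker\cB(\lambda_0,0)$. For $(\lambda,\hbar)$ near $(\lambda_0,0)$, let $\Pi$ be the spectral projector of $\cB$ for its $k$ eigenvalues near zero, and put
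\[
\sM:=\big(\langle\cB\Pi v_i,v_l\rangle\big)_{i,l}.
\]
This matrix is symmetric, its kernel has the same dimension as that of $\cB$, and it has an expansion in powers of $\sqrt\hbar$. Changing the sign of $\sqrt\hbar$ in the formal series amounts to changing the sign of some non-principal components $g_e$. This leaves the $v_i$ unchanged, so only integer powers of $\hbar$ occur in $\sM$.

Finally, $\sM(\lambda_0,0)=0$, and $-\partial_\lambda\sM(\lambda_0,0)$ is the Gram matrix of the corresponding eigenfunctions of $B_*$. Here the integrals over $(X,\infty)$ come from the $\lambda$-derivatives of the Dirichlet-to-Neumann coefficients. By Lemma~\ref{rellich}, exactly $k$ roots have $\lambda$ near $\lambda_0$, and each has an expansion in powers of $\hbar$.

Hence the value of $\lambda$ corresponding to $z_n$ has such an expansion, with leading term $E_n(B_*)$. Since $\alpha^2(z-1)=-\alpha^2-H_*\alpha+d_*^{-2}\lambda$, Theorem~\ref{thm3} is proved.\qed

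\section{Concluding remarks}\label{sec-rem}

\subsection{The exponents in the expansions}

Suppose that $H_*$ is attained only at one endpoint of one side, with non-zero slope, and that this vertex is resonant. In the notation of Subsection~\ref{ssec-side}, $q_+=1$, $q_-=0$, $c_+$ is the absolute value of the slope, and $c_-$ is the jump of the curvature. Then $N=6$ and $d_-/d_+=\hbar$.

We have $g_-'=-(\sqrt{c_-}+\cO(\hbar^2))g_-$ at the vertex, so \eqref{rescond} gives $g_+=(\hbar c_-^{-1/2}+\cO(\hbar^2))g_+'$. If $-a_n$ denotes the $n$th zero of the Airy function, it follows that
\[
E_{K+n}(R^\Omega_\alpha)=-\alpha^2-H_*\alpha+a_n(c_+\alpha)^{2/3}-\frac{c_+}{\sqrt{c_-}}\,\alpha^{1/2}+\cO(\alpha^{1/3}).
\]
So the denominator $6$ is needed. Half-line operators like $B_*$ also appear in the work of Pankrashkin \cite{P24} on Robin conditions imposed on a part of the boundary.

Without \eqref{finite} there may be no expansion in powers of $\alpha$. Suppose that no vertex is resonant and that $H_*$ is attained at a single interior point $\sigma_0$ of a side, near which $H_*-H=e^{-1/(\sigma-\sigma_0)^2}$. The potential well of $\alpha(H_*-H)$ has width of order $(\log\alpha)^{-1/2}$. The result of \cite{KOP} for interior maxima then shows that $E_{K+1}(R^\Omega_\alpha)+\alpha^2+H_*\alpha$ is of exact order $\log\alpha$.

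\subsection{A secular equation for high eigenvalues}

For $z\ge\eps/2$ put $k_j:=p+h\frac{1-z}{2p}H_j(hs)$. The functions $k_j^{-1/2}\sin(\int k_j\dd s+c)$ solve $f''=\tilde Vf$ with $\tilde V=V_j+\cO(h^2)$. At the vertices impose the conditions obtained from \eqref{feo} by replacing $ps$ with $\int_0^sk_\pm$ and multiplying by $k_\pm^{-1/2}$. They are Lagrangian and $\cO(h)$-close to $\cL_{\theta_j}(z)$. After interpolation in the region $z\le\eps/2$ we obtain effective data to which Theorem~\ref{thm2} applies with $m=0$.

Multiplying the transfer matrices, we find that each eigenvalue in the interval $[-(1-\eps)\alpha^2,-\eps\alpha^2]$ equals $\alpha^2(z-1)+\cO(1)$, where $z$ solves
\[
\operatorname{tr}(\mathsf T_M\cdots\mathsf T_1)=2\prod_{j=1}^M\sin\mu_j .
\]
Here $\mu_j:=\pi^2/(4\theta_j)$ and
\begin{gather*}
\mathsf T_j:=\begin{pmatrix}\cos\Xi_j&\sin\Xi_j\\-\sin\Xi_j&\cos\Xi_j\end{pmatrix}
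\begin{pmatrix}\sin\mu_j&0\\2\cos\mu_j\coth\frac{\pi\tau}{2\theta_j}&\sin\mu_j\end{pmatrix},\\
\Xi_j:=\alpha p\,\ell_j+\frac{1-z}{2p}\int_0^{\ell_j}H_j\dd\sigma-\eta_{\theta_j}(\tau)-\eta_{\theta_{j+1}}(\tau).
\end{gather*}

\subsection{The top of the negative spectrum}

By \eqref{feo}, the tangent of the phase difference between $f^{\rm e}$ and $f^{\rm o}$ is $\tan\mu\,\tanh\frac{\pi\tau}{2\theta}$. As $z\to1$,
\[
1-\tanh\frac{\pi\tau}{2\theta}\sim2\Big(\frac{1-z}4\Big)^{\pi/(2\theta)} .
\]
Hence $\cL_\theta(z)$ is not smooth at $z=1$ when $\pi/(2\theta)\notin\NN$, and Theorem~\ref{thm1} cannot hold in the same form with $\eps=0$. The endpoint $z=1$ corresponds to the Steklov problem, which was studied for curvilinear polygons by Levitin, Parnovski, Polterovich and Sher \cite{LPPS}; see also Galkowski, Malagutti and Wang \cite{GMW}. The transition regime $E=o(\alpha^2)$, in which the corner correctors lose their uniform exponential decay, is not covered by the present paper.

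\end{document}
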